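\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\Far}{\operatorname{Far}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\dom}{\le_{\mathrm{st}}}

\begin{document}

\title{Discrete convexity for dependent measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

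\begin{abstract}
We carry Talagrand's discrete convexity phenomenon beyond independent coordinates.
We show that Li's two-union theorem holds, with no loss in the constants, for every determinantal measure, once spreadness is measured by conditional inclusion probabilities.
Up to thinning, this notion of spreadness characterizes the random sets that a determinantal measure dominates.
We also prove a two-union theorem for measures on the independent sets of a graph.
As consequences, every $1/(2\Delta)$-spread random forest in a connected graph of maximum degree $\Delta$ lies in a union of four uniform spanning trees, and every $1/(204n)$-spread random matching in $K_{n,n}$ lies in a union of two uniform permutations.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
\subsection{Background and main results}
Talagrand's discrete convexity problem \cite{Talagrand2010} concerns a family of sets that is large under a product measure.
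It asks whether the sets that escape every union of a few members are rare for an explicit reason.
Its Gaussian counterpart was solved by Hua, Song, and Tudose \cite{HST}.
Li \cite{Li} solved the fractional version with two unions, and the integral version was then proved in \cite{OAIconvex}.

These discrete results assume independent coordinates.
Many basic random structures, such as spanning trees and permutations, have dependent coordinates and in general dominate no nontrivial product measure.
This paper proves discrete convexity for two broad classes of dependent measures, which contain these two examples.

We first fix notation.
For $I\subseteq[N]$ let $H_I=\{S\subseteq[N]:S\supseteq I\}$, and let $\mu_p$ be the law of a random set containing each element independently with probability $p$.
For $\cA\subseteq2^{[N]}$, let $\Cov_m(\cA)$ consist of the subsets of unions of $m$ members of $\cA$, and let $\Far_m(\cA)$ consist of all other sets.
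A random set $X$ is \emph{$q$-spread} if $\PP(I\subseteq X)\le q^{|I|}$ for all $I$.
Its \emph{thinning} $X_a$ keeps each element independently with probability $a$.

We write $X\dom\mu$ if $X$ can be coupled inside a random set of law $\mu$.
We say that $X$ is \emph{covered by $m$ samples of $\mu$} if there is a coupling with $X\subseteq R_1\cup\dots\cup R_m$ in which each $R_j$ has law $\mu$.
The $R_j$ may be dependent.

\begin{definition}
A family $\cX$ is \emph{weakly $p$-small} if there are numbers $w_I\ge0$ with $\sum_Iw_Ip^{|I|}\le1/2$ and $\sum_{I\subseteq S}w_I\ge1$ for all $S\in\cX$.
It is \emph{$p$-small} if the $w_I$ can be taken in $\{0,1\}$.
\end{definition}

The two notions agree up to a constant factor in $p$, as proved in \cite{OAIround}.
We use the version of Fischer and Person \cite[Corollary~1.3]{FP}.
\begin{theorem}\label{thm:round}
Every weakly $p$-small family is $(p/34)$-small.
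\end{theorem}

The next theorem collects the results for product measures that we extend.
The first two parts are due to Li \cite{Li}.
The third is due to Fang and Wang \cite{FW}, and Park and Talagrand \cite{PT} presented a logarithmic strengthening of it.
\begin{theorem}\label{thm:product}
Let $X$ be a random subset of $[N]$.
\begin{enumerate}
\item If $X$ is $p$-spread and takes values in $\Far_2(\cA)$, then $\mu_p(\cA)\le(1-p)/(2-p)$.
\item If $X$ is $p$-spread, then it is covered by two samples of $\mu_p$.
\item If $X$ is $q$-spread and $\frac a{1-a}\le\frac p{q(1-p)}$, then $X_a\dom\mu_p$.
\end{enumerate}
\end{theorem}

\begin{problem}\label{prob:main}
Which dependent measures can replace $\mu_p$ in Theorem~\ref{thm:product}, and what should replace $p$-spreadness?
\end{problem}
\begin{remark}
Talagrand extended his convex distance inequality from product spaces to the symmetric group in \cite[Section~5]{Talagrand1995}.
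Problem~\ref{prob:main} asks for a similar step for discrete convexity.
We know of no earlier work on it.
\end{remark}

Our first class is that of \emph{determinantal measures}.
For a Hermitian $N\times N$ matrix $K$ with $0\preceq K\preceq\Id$, there is a unique probability measure $\mu$ on $2^{[N]}$ with
\[
\mu(H_I)=\det K_I\qquad(I\subseteq[N]),
\]
where $K_I$ is the principal submatrix indexed by $I$; see \cite{Lyons}.
Product measures, uniform spanning trees and volume sampling are examples.
Throughout, $\delta\in(0,1]$ is any number with $\Id-K\preceq\delta\Id$.
The choice $\delta=1$ is always allowed.
Call $S$ \emph{admissible} if $\mu(H_S)>0$, and for admissible $J$ write $\mu(I\mid J)=\mu(H_{I\cup J})/\mu(H_J)$.

\begin{definition}\label{def:relative}
A random set $X$ is \emph{$c$-spread relative to $\mu$} if it is almost surely admissible and
\[
\EE\left[\frac{\one_{\{I\subseteq X\}}}{\mu(I\mid X\setminus I)}\right]\le c^{|I|}
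\qquad\text{for every }I\subseteq[N].
\]
\end{definition}
\begin{remark}
For $\mu=\mu_p$ the denominator is $p^{|I|}$, so the definition says that $X$ is $cp$-spread.
For a spanning tree measure, the denominator is the probability that the tree contains $I$ after the other edges of $X$ have been contracted.
\end{remark}

Our main results answer Problem~\ref{prob:main} for all determinantal measures.
\begin{theorem}\label{thm:det}
Let $\mu$ be determinantal and $\cA\subseteq2^{[N]}$.
If some random set with values in $\Far_2(\cA)$ is $1$-spread relative to $\mu$, then
\[
\mu(\cA)\le\frac{\delta}{1+\delta}\le\frac12.
\]
\end{theorem}

\begin{theorem}[Determinantal coupling theorem]\label{thm:detcoup}
Let $\mu$ be determinantal and $c>0$.
\begin{enumerate}
\item If $X$ is $c$-spread relative to $\mu$, then $X_a\dom\mu$ for $a=1/(1+c\delta)$, and $X$ is covered by $m$ samples of $\mu$ for every integer $m\ge1+c\delta$.
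\item Conversely, if $X\dom\mu$ and $0<a<1$, then $X_a$ is $\frac a{1-a}$-spread relative to $\mu$.
\end{enumerate}
\end{theorem}
\begin{remark}
Taking $K=p\Id$ and $\delta=1-p$ recovers all three parts of Theorem~\ref{thm:product} with the same constants.
Part (2) of Theorem~\ref{thm:detcoup} shows that, up to thinning, Definition~\ref{def:relative} is necessary as well as sufficient for domination.
The number of samples in part (1) is optimal to within one: if $X$ has law $\mu_{cp}$, comparing expected sizes shows that at least $c$ samples of $\mu_p$ are needed.
\end{remark}

On well-conditioned sets we obtain smallness in Talagrand's original sense.
\begin{theorem}\label{thm:detsmall}
Let $\mu$ be determinantal, let $m\ge2$, and suppose that $0<(m-1)\rho<1$.
If $\mu(\cA)\ge1-1/(2m-1)$, then
\[
\{S\in\Far_m(\cA):K_S\succeq\rho\Id\}
\]
is weakly $(m-1)\rho$-small, and hence $\bigl((m-1)\rho/34\bigr)$-small.
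\end{theorem}

For spanning trees the conditioning hypothesis can be removed.
\begin{corollary}\label{cor:trees}
Let $\Gamma$ be a connected simple graph with at least one edge, and let $\Lambda$ be its largest Laplacian eigenvalue, which is at most twice its maximum degree.
\begin{enumerate}
\item If $\cA$ contains at least two thirds of the spanning trees of $\Gamma$, then the forests in $\Far_4(\cA)$ form a $1/(34\Lambda)$-small family.
\item Every $(1/\Lambda)$-spread random forest in $\Gamma$ is covered by four uniform spanning trees.
\end{enumerate}
\end{corollary}
\begin{remark}
In a $d$-regular graph, an average edge lies in the uniform spanning tree with probability less than $2/d$, while $1/\Lambda\ge1/(2d)$.
So the scale is correct for every regular graph, with no expansion assumption.
\end{remark}

Our second class consists of measures governed by pairwise conflicts.
Its basic member is a discrete form of Mat\'ern's hard-core process.
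\begin{definition}\label{def:exclusion}
Let $G$ be a graph on $[N]$ of maximum degree at most $\Delta$, and let $0<p\le r<1$.
Take independent marks $\omega_i\in\{0,1,2\}$ with $\PP(\omega_i=2)=p$ and $\PP(\omega_i\ne0)=r$.
The \emph{exclusion set} is
\[
R(\omega)=\{i:\omega_i=2\text{ and }\omega_j=0\text{ for every neighbor }j\text{ of }i\}.
\]
Its \emph{load} is $D=\Delta r/(1-r)$.
\end{definition}

\begin{theorem}\label{thm:conflict}
Let $\mu$ be any probability measure with $R(\omega)\dom\mu$, and put
\[
q=\frac{e^{-2D}}{10(1+D)}\,p .
\]
\begin{enumerate}
\item Let $m\ge2$ and $(m-1)q<1$.
If $\mu(\cA)\ge1-1/(2m-1)$, then the independent sets of $G$ in $\Far_m(\cA)$ form a weakly $(m-1)q$-small family, and hence a $\bigl((m-1)q/34\bigr)$-small family.
\item If $c>0$ and $X$ is a $cq$-spread random independent set of $G$, then $X_a\dom\mu$ for $a=1/(1+c)$, and $X$ is covered by $m$ samples of $\mu$ for every integer $m\ge1+c$.
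\end{enumerate}
\end{theorem}

Identify permutations of $[n]$ with perfect matchings of $K_{n,n}$.
Matchings below may be partial.
\begin{corollary}[Discrete convexity on the symmetric group]\label{cor:perm}
Let $n\ge1$.
\begin{enumerate}
\item If $\cA$ contains at least two thirds of the permutations of $[n]$, then the matchings in $\Far_2(\cA)$ form a $1/(7000n)$-small family.
\item Every $(C/n)$-spread random matching is covered by $\lceil204C\rceil+1$ uniform permutations.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{cor:hardcore}
Let $G$ have maximum degree $\Delta\ge1$, and let $X$ be a random independent set of $G$.
\begin{enumerate}
\item If $X$ is $1/(148(\Delta+1))$-spread, then it is covered by two samples of the random greedy independent set.
\item If $X$ is $\frac{\lambda e^{-3\lambda\Delta}}{10(1+\lambda)(1+\lambda\Delta)}$-spread, then it is covered by two samples of the hard-core measure with fugacity $\lambda$.
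\end{enumerate}
\end{corollary}
\begin{remark}
Part (2) needs no uniqueness or correlation decay assumption.
The loss is a constant whenever $\lambda\Delta$ is bounded.
\end{remark}

\subsection{Proof strategy}
Let $\cA$ be hereditary, that is, closed under taking subsets.
The argument in \cite{PT}, which grew out of Li's kernel, can be read as follows.
To show that a thinning of $S$ often lies in $\cA$, it suffices to find a multi-affine polynomial in the variables of $S$ that equals $1$ at the origin, vanishes outside $\cA$, and has small coefficients.
For $\mu_p$, one takes the normalized probability of $\cA$ after forcing some coordinates to be present.
The coefficients are then multiples of Fourier coefficients, and Parseval's identity controls them.

With dependent coordinates, forcing one element changes the law of the others, and this orthogonality is lost.
We restore it in two ways.

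For a determinantal measure we work with amplitudes, using the exterior algebra description in \cite{Lyons}.
The measure is represented by a wedge product of vectors spanning a subspace $V$.
We choose these vectors \emph{depending on $S$}, so that they include the projections onto $V$ of the coordinate vectors of $S$.
Forcing an element then means replacing one projection by its coordinate vector.
All the corrections lie in $V^\perp$, where a Bessel inequality holds that does not depend on $S$.
The whole dependence on $S$ reduces to the factor in Definition~\ref{def:relative}.

For an exclusion set, forcing an element also clears its neighborhood.
The resulting coefficients are not orthogonal, but each is a local combination of coefficients of a function of the independent marks.
A weighted Cauchy--Schwarz inequality then bounds them when the load is bounded.

The convexity statements are proved in Section~\ref{sec:proof}, and the couplings and corollaries in Section~\ref{sec:coupling}.

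\subsection{What remains open}
For product measures our results give nothing beyond Theorem~\ref{thm:product} and its known consequences.
In particular, they do not improve the sunflower lemma, and they do not decide whether two unions give $p$-smallness at the same density $p$.
We have not optimized the constants in Theorem~\ref{thm:conflict}.

Relative spreadness implies $\PP(I\subseteq X)\le c^{|I|}\mu(H_I)$ for all $I$, because $\mu(I\mid J)$ decreases in $J$ (see Section~\ref{sec:coupling}).
We were unable to work from this weaker condition alone.
\begin{problem}
Is there an absolute constant $m$ such that, for every determinantal $\mu$, each random set $X$ with $\PP(I\subseteq X)\le\mu(H_I)$ for all $I$ is covered by $m$ samples of $\mu$?
\end{problem}

\section{Proof of the convexity theorems}\label{sec:proof}
Both classes of measures will be shown to have the following property.
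Let $\cS\subseteq2^{[N]}$, and let $W(I,S)\ge0$ be given for $I\subseteq S\in\cS$, with $W(\varnothing,S)=1$.

\begin{definition}\label{def:cert}
A measure $\mu$ is \emph{$W$-certified on $\cS$} if, for every hereditary $\cA$ with $\mu(\cA)>0$, there is $g:2^{[N]}\to[0,\infty)$ such that
\[
g(\varnothing)=1,\qquad\sum_Ig(I)\le\frac1{\mu(\cA)},
\]
and, for all $S\in\cS$ and $a\in(0,1)$,
\begin{equation}\label{eq:cert}
\frac1{\PP(S_a\in\cA)}\le\sum_{I\subseteq S}g(I)\,W(I,S)\left(\frac a{1-a}\right)^{|I|}.
\end{equation}
\end{definition}

The first lemma is the Cauchy--Schwarz step of \cite{PT}, in a form that does not mention a product measure.
Write $z^I=\prod_{i\in I}z_i$.
\begin{lemma}\label{lem:poly}
Let $\cA$ be a nonempty hereditary family, and let $F(z)=\sum_{I\subseteq S}c_Iz^I$ have complex coefficients with $c_\varnothing=1$.
Suppose that $F(\one_J)=0$ for every $J\subseteq S$ with $J\notin\cA$.
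Then, for $a\in(0,1)$,
\[
\frac1{\PP(S_a\in\cA)}\le\sum_{I\subseteq S}|c_I|^2\left(\frac a{1-a}\right)^{|I|}.
\]
\end{lemma}
\begin{proof}
For $i\in S$, set $Z_i=1$ if $i\in S_a$ and $Z_i=-a/(1-a)$ otherwise.
The $Z_i$ are independent, with mean $0$ and variance $a/(1-a)$.
Hence $\EE F(Z)=1$, and $\EE|F(Z)|^2$ equals the right-hand side above.

Suppose $J\subseteq S$ and $J\notin\cA$, and set the variables in $J$ equal to $1$.
Since $\cA$ is hereditary, the remaining multi-affine polynomial vanishes at all Boolean points, so it is identically zero.
Thus $F(Z)=0$ unless $S_a\in\cA$.
Cauchy--Schwarz gives $1\le\PP(S_a\in\cA)\,\EE|F(Z)|^2$.
\end{proof}

We now certify determinantal measures.
\begin{proposition}\label{prop:det}
A determinantal measure $\mu$ is $W$-certified on its admissible sets, with
\[
W(I,S)=\frac{\delta^{|I|}}{\mu(I\mid S\setminus I)}=\delta^{|I|}\,\frac{\det K_{S\setminus I}}{\det K_S}.
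\]
\end{proposition}
\begin{proof}
The matrix
\[
\Pi=\begin{pmatrix}K&\sqrt{K-K^2}\\ \sqrt{K-K^2}&\Id-K\end{pmatrix}
\]
is an orthogonal projection of $\CC^{2N}$ onto a subspace $V$ of dimension $N$.
Give exterior powers their usual inner products, linear in the first argument.
For an indexed family of vectors, a set in the subscript denotes their wedge product in increasing order.
In particular, the $e_B$ with $B\subseteq[2N]$ and $|B|=N$ form an orthonormal basis of $\bigwedge^N\CC^{2N}$.

Let $\xi$ be a unit vector in the line $\bigwedge^NV$.
A random set $B$ chosen with probability $|\langle\xi,e_B\rangle|^2$ is determinantal with kernel $\Pi$; see \cite{Lyons}.
So $B\cap[N]$ has law $\mu$.
Given a hereditary $\cA$ with $\mu(\cA)>0$, define
\[
\psi=\frac1{\mu(\cA)}\sum_{B:\ B\cap[N]\in\cA}\langle\xi,e_B\rangle\,e_B .
\]
Then
\begin{equation}\label{eq:psi}
\langle\xi,\psi\rangle=1,\qquad\|\psi\|^2=\frac1{\mu(\cA)}.
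\end{equation}
For $i\in[N]$, split the coordinate vector as
\[
e_i=x_i+y_i,\qquad x_i=\Pi e_i\in V,\qquad y_i\in V^\perp .
\]
The Gram matrices of $(x_i)$ and $(y_i)$ are $K$ and $\Id-K$, respectively.

\emph{The weights.}
For each $\ell$, fix orthonormal bases $\mathcal U_\ell$ of $\bigwedge^\ell V^\perp$ and $\mathcal V_\ell$ of $\bigwedge^{N-\ell}V$.
Define
\[
g(I)=\delta^{-|I|}\sum_{\zeta\in\mathcal V_{|I|}}|\langle y_I\wedge\zeta,\psi\rangle|^2\qquad(I\subseteq[N]).
\]
By \eqref{eq:psi}, $g(\varnothing)=1$.

The linear map $T:\CC^N\to V^\perp$ with $Te_i=y_i$ satisfies $T^*T=\Id-K$.
Hence $\bigwedge^\ell T$ has norm at most $\delta^{\ell/2}$.
For fixed $\zeta\in\mathcal V_\ell$, compose this map with the functional $u\mapsto\langle u\wedge\zeta,\psi\rangle$ on $\bigwedge^\ell V^\perp$.
Comparing the norms of the two functionals gives
\[
\sum_{|I|=\ell}|\langle y_I\wedge\zeta,\psi\rangle|^2\le\delta^\ell\sum_{u\in\mathcal U_\ell}|\langle u\wedge\zeta,\psi\rangle|^2 .
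\]
As $\ell$, $u\in\mathcal U_\ell$ and $\zeta\in\mathcal V_\ell$ vary, the vectors $u\wedge\zeta$ form an orthonormal basis of $\bigwedge^N\CC^{2N}$.
Therefore
\[
\sum_Ig(I)\le\|\psi\|^2=\frac1{\mu(\cA)}.
\]

\emph{The polynomial.}
Let $S$ be admissible, so that the vectors $x_i$, $i\in S$, are linearly independent.
Let $V_S$ be the orthogonal complement of their span in $V$.
We can write $\xi=x_S\wedge\eta$ with $\eta\in\bigwedge^{N-|S|}V_S$.
For $J\subseteq S$ we have $\|x_J\wedge\eta\|^2=\det K_J\,\|\eta\|^2$.
Taking $J=S$ gives $\|\eta\|^2=1/\det K_S$, so
\begin{equation}\label{eq:norm}
\|x_{S\setminus I}\wedge\eta\|^2=\frac{\det K_{S\setminus I}}{\det K_S}\qquad(I\subseteq S).
\end{equation}
Define
\[
\xi(z)=\Bigl(\bigwedge_{i\in S}(x_i+z_iy_i)\Bigr)\wedge\eta,\qquad F(z)=\langle\xi(z),\psi\rangle .
\]
The polynomial $F$ is multi-affine, and $F(0)=1$ by \eqref{eq:psi}.

For $J\subseteq S$, the vector $\xi(\one_J)$ has $e_i$ as a factor for each $i\in J$.
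It is therefore a combination of the $e_B$ with $B\supseteq J$.
If $J\notin\cA$, none of these appears in $\psi$, because $\cA$ is hereditary.
So $F(\one_J)=0$.

The coefficient of $z^I$ in $F$ is
\[
c_I=\pm\langle y_I\wedge x_{S\setminus I}\wedge\eta,\psi\rangle .
\]
Since $x_{S\setminus I}\wedge\eta$ lies in $\bigwedge^{N-|I|}V$, we may expand it in the basis $\mathcal V_{|I|}$.
Cauchy--Schwarz and \eqref{eq:norm} give
\[
|c_I|^2\le\delta^{|I|}g(I)\,\|x_{S\setminus I}\wedge\eta\|^2=g(I)\,W(I,S).
\]
Now \eqref{eq:cert} follows from Lemma~\ref{lem:poly}.
\end{proof}

We turn to exclusion sets.
\begin{proposition}\label{prop:conflict}
In the setting of Theorem~\ref{thm:conflict}, $\mu$ is $W$-certified on the independent sets of $G$, with $W(I,S)=q^{-|I|}$.
\end{proposition}
\begin{proof}
Let $\cA$ be hereditary with $\mu(\cA)>0$.
Since $R(\omega)\dom\mu$, we have $\PP(R(\omega)\in\cA)\ge\mu(\cA)$.
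We work in $L^2$ of the marks, and put
\[
f=\frac{\one_{\{R(\omega)\in\cA\}}}{\PP(R(\omega)\in\cA)}.
\]
Then $\EE f=1$ and $\|f\|^2\le1/\mu(\cA)$.

Let $s=r/(1-r)$, so that $\Delta p\le\Delta s=D$, and define
\[
u_i=\frac{\one_{\{\omega_i=2\}}}p-1,\qquad v_i=\frac{\one_{\{\omega_i=0\}}}{1-r}-1 .
\]
Both have mean zero, with $\|u_i\|^2\le1/p$ and $\|v_i\|^2=s$.
Write $\partial J$ for the set of vertices with a neighbor in $J$.
For independent $J$, set
\[
L_J=\prod_{i\in J}(1+u_i)\prod_{j\in\partial J}(1+v_j).
\]
This function vanishes unless $J\subseteq R(\omega)$.
Hence $\langle f,L_J\rangle=0$ if $J\notin\cA$.
For independent $I$, put
\[
c_I=\sum_{J\subseteq I}(-1)^{|I\setminus J|}\langle f,L_J\rangle,\qquad g(I)=q^{|I|}c_I^2,
\]
and let $g(I)=0$ for all other $I$.
For independent $S$, M\"obius inversion shows that $F(z)=\sum_{I\subseteq S}c_Iz^I$ satisfies $F(\one_J)=\langle f,L_J\rangle$.
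Also $c_\varnothing=1$.
So Lemma~\ref{lem:poly} gives \eqref{eq:cert}, and it remains to prove that $\sum_Ig(I)\le\|f\|^2$.

\emph{A Bessel inequality.}
For disjoint $A,B\subseteq[N]$, let
\[
b(A,B)=\Bigl\langle f,\prod_{i\in A}u_i\prod_{j\in B}v_j\Bigr\rangle .
\]
Set
\[
\gamma=\frac1{2(1+D)},\qquad\beta=\frac{e^{\gamma D}}2 .
\]
With $t=D/(1+D)\in[0,1)$, we have $\gamma=(1-t)/2$ and $\beta=e^{t/2}/2\le(1+t)/2$.
Thus $\gamma+\beta\le1$.
On functions of a single mark, consider the positive semidefinite operator
\[
Qh=\EE h+\gamma p\,\langle h,u\rangle u+\frac\beta s\,\langle h,v\rangle v .
\]
It fixes the constants and has norm at most $\gamma+\beta\le1$ on their orthogonal complement.
Its tensor power is therefore a contraction, and
\begin{equation}\label{eq:bessel}
\sum_{A\cap B=\varnothing}(\gamma p)^{|A|}\Bigl(\frac\beta s\Bigr)^{|B|}b(A,B)^2=\langle f,Q^{\otimes N}f\rangle\le\|f\|^2 .
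\end{equation}

\emph{Locality of the coefficients.}
Let $I$ be independent, so that $I\cap\partial I=\varnothing$.
Expanding the products $L_J$ gives
\[
c_I=\sum_{A\subseteq I,\ B\subseteq\partial I}M(I,A,B)\,b(A,B),
\qquad
M(I,A,B)=\sum_{\substack{A\subseteq J\subseteq I\\B\subseteq\partial J}}(-1)^{|I\setminus J|}.
\]
Clearly $|M(I,A,B)|\le2^{|I\setminus A|}$.
If some $i\in I\setminus A$ has no neighbor in $B$, then adding or removing $i$ from $J$ is a sign-reversing involution on the terms of $M(I,A,B)$.
Hence $M(I,A,B)=0$ unless $I\subseteq A\cup\partial B$.
Moreover,
\[
\sum_{A\subseteq I,\ B\subseteq\partial I}M(I,A,B)^2(2s)^{|B|}\le5^{|I|}(1+2s)^{\Delta|I|}\le(5e^{2D})^{|I|}.
\]
Since $5e^{2D}q=\gamma p$, Cauchy--Schwarz yields
\[
g(I)\le(\gamma p)^{|I|}\sum_{\substack{A\cap B=\varnothing\\A\subseteq I\subseteq A\cup\partial B}}(2s)^{-|B|}\,b(A,B)^2 .
\]
For fixed $A$ and $B$,
\[
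\sum_{A\subseteq I\subseteq A\cup\partial B}(\gamma p)^{|I|}\le(\gamma p)^{|A|}(1+\gamma p)^{\Delta|B|}\le(\gamma p)^{|A|}(2\beta)^{|B|}.
\]
So $\sum_Ig(I)$ is at most the left-hand side of \eqref{eq:bessel}, as required.
\end{proof}

A certificate gives explicit weights on $\Far_m(\cA)$.
\begin{lemma}\label{lem:far}
Let $\mu$ be $W$-certified on $\cS$, let $m\ge2$, and let $\cA$ be any family with $\mu(\cA)>0$.
There is $g\ge0$ with $\sum_{I\ne\varnothing}g(I)\le1/\mu(\cA)-1$ such that
\begin{equation}\label{eq:far}
\sum_{\varnothing\ne I\subseteq S}g(I)\,W(I,S)\,(m-1)^{1-|I|}\ge1
\qquad\text{for every }S\in\cS\cap\Far_m(\cA).
\end{equation}
\end{lemma}
\begin{proof}
Passing to $\Cov_1(\cA)$ leaves $\Far_m(\cA)$ unchanged and does not decrease the measure.
So we may assume that $\cA$ is hereditary, and take $g$ from Definition~\ref{def:cert}.

Let $S\in\cS\cap\Far_m(\cA)$, and color its elements independently and uniformly with $m$ colors.
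Each color class is distributed as $S_{1/m}$, and at least one class lies outside $\cA$.
Hence $\PP(S_{1/m}\in\cA)\le1-1/m$.
Apply \eqref{eq:cert} with $a=1/m$, subtract the term $I=\varnothing$, and multiply by $m-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
We may assume $\mu(\cA)>0$.
Apply Proposition~\ref{prop:det} and Lemma~\ref{lem:far} with $m=2$, and average \eqref{eq:far} over the given random set.
By Definition~\ref{def:relative},
\[
1\le\sum_{I\ne\varnothing}g(I)\,\delta^{|I|}\le\delta\left(\frac1{\mu(\cA)}-1\right).
\]
This rearranges to the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detsmall} and Theorem~\ref{thm:conflict}(1)]
If $K_S\succeq\rho\Id$, then $S$ is admissible, and Jacobi's complementary minor identity gives
\begin{equation}\label{eq:jacobi}
\frac1{\mu(I\mid S\setminus I)}=\det\bigl((K_S^{-1})_I\bigr)\le\rho^{-|I|}\qquad(I\subseteq S).
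\end{equation}
So in the first case $W(I,S)\le\rho^{-|I|}$ on the sets under consideration.
In the second case the same holds with $\rho=q$, by Proposition~\ref{prop:conflict}.

Take $g$ from Lemma~\ref{lem:far}, and set $w_\varnothing=0$ and $w_I=g(I)\rho^{-|I|}(m-1)^{1-|I|}$ for $I\ne\varnothing$.
By \eqref{eq:far}, $\sum_{I\subseteq S}w_I\ge1$ on the family in question.
Also
\[
\sum_Iw_I\bigl((m-1)\rho\bigr)^{|I|}\le(m-1)\left(\frac1{\mu(\cA)}-1\right)\le\frac12 .
\]
This is weak smallness, and Theorem~\ref{thm:round} gives smallness.
\end{proof}

\section{Proof of the coupling theorems}\label{sec:coupling}
We use Strassen's theorem \cite{Strassen} in the following form: $Y\dom\mu$ if and only if $\PP(Y\in\cA)\ge\mu(\cA)$ for every hereditary $\cA$.

\begin{lemma}\label{lem:coupling}
Let $\mu$ be $W$-certified on $\cS$, and let $c>0$.
Suppose that $X$ takes values in $\cS$ and that $\EE[\one_{\{I\subseteq X\}}W(I,X)]\le c^{|I|}$ for all $I$.
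Then $X_a\dom\mu$ for $0<a\le1/(1+c)$, and $X$ is covered by $m$ samples of $\mu$ for every integer $m\ge1+c$.
\end{lemma}
\begin{proof}
Let $\cA$ be hereditary with $\mu(\cA)>0$.
Since $ca/(1-a)\le1$, Jensen's inequality and \eqref{eq:cert} give
\[
\frac1{\PP(X_a\in\cA)}\le\EE\,\frac1{\PP(X_a\in\cA\mid X)}\le\sum_Ig(I)\left(\frac{ca}{1-a}\right)^{|I|}\le\frac1{\mu(\cA)}.
\]
Hence $X_a\dom\mu$.

Now color the elements of $X$ independently and uniformly with $m$ colors.
Each class $X^{(j)}$ has the law of $X_{1/m}$, so it can be coupled inside a set $R_j$ of law $\mu$.
Given the colored set, sample each $R_j$ from its conditional law given $X^{(j)}$ in that coupling.
Then each $R_j$ has law $\mu$, and $X\subseteq R_1\cup\dots\cup R_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:detcoup} and Theorem~\ref{thm:conflict}(2)]
Theorem~\ref{thm:conflict}(2) follows from Lemma~\ref{lem:coupling} and Proposition~\ref{prop:conflict}.
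Theorem~\ref{thm:detcoup}(1) follows from Proposition~\ref{prop:det} and the same lemma, with $c\delta$ in place of $c$.
It remains to prove the converse, Theorem~\ref{thm:detcoup}(2).

Let $I$ and $J$ be disjoint, with $J$ admissible.
In the notation of Proposition~\ref{prop:det}, $\mu(I\mid J)$ is the Gram determinant of the vectors $x_i$, $i\in I$, after projecting away from the span of the $x_j$, $j\in J$.
It therefore decreases as $J$ grows.
So $S\mapsto\one_{\{I\subseteq S\}}/\mu(I\mid S\setminus I)$ is increasing on admissible sets.
Coupling $X$ inside a set $R$ of law $\mu$ and thinning both with the same coins, we see that it suffices to treat $X=R$.

The set $R_a$ is determinantal with kernel $aK$.
Since $\|aK\|<1$, the standard formula for point probabilities gives
\[
\PP(R_a=S)=\det(\Id-aK)\det L_S,\qquad L=aK(\Id-aK)^{-1}.
\]
Put $\kappa=a/(1-a)$, so that $aK\preceq L\preceq\kappa K$.
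Schur complements are monotone in the semidefinite order.
Hence, for disjoint $I,J$ with $I\cup J$ admissible,
\[
\frac{\PP(R_a=I\cup J)}{\PP(R_a=J)}=\frac{\det L_{I\cup J}}{\det L_J}\le\kappa^{|I|}\,\frac{\det K_{I\cup J}}{\det K_J}=\kappa^{|I|}\mu(I\mid J).
\]
Summing over such $J$, we obtain
\[
\EE\left[\frac{\one_{\{I\subseteq R_a\}}}{\mu(I\mid R_a\setminus I)}\right]
=\sum_J\frac{\PP(R_a=I\cup J)}{\mu(I\mid J)}
\le\kappa^{|I|}\sum_J\PP(R_a=J)\le\kappa^{|I|}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:trees}]
Let $M$ be a signed edge--vertex incidence matrix of $\Gamma$.
By the transfer current theorem \cite{BP}, the uniform spanning tree is determinantal with kernel $K=M(M^{\mathsf T}M)^+M^{\mathsf T}$, where $+$ denotes the pseudoinverse.
The Laplacian $M^{\mathsf T}M$ has norm $\Lambda\ge2$, so $K\succeq MM^{\mathsf T}/\Lambda$.

Let $S$ be a forest whose components are stars.
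Each edge of $S$ has an endpoint that lies on no other edge of $S$.
So $\|M^{\mathsf T}h\|\ge\|h\|$ for every vector $h$ supported on $S$, and thus $K_S\succeq\Id/\Lambda$.
Every forest is a union of two star forests: root each component and split the edges by the parity of their depth.

A forest in $\Far_4(\cA)$ therefore contains a star forest in $\Far_2(\cA)$.
Part (1) now follows from Theorem~\ref{thm:detsmall} with $m=2$ and $\rho=1/\Lambda$.

For part (2), split the random forest into two star forests by a fixed rule.
Each is $(1/\Lambda)$-spread, and hence $1$-spread relative to the tree measure by \eqref{eq:jacobi}.
By Theorem~\ref{thm:detcoup}, each is covered by two uniform spanning trees.
Sample the two pairs of trees conditionally on the forest.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:perm}]
Let $G$ be the line graph of $K_{n,n}$, with $\Delta=2(n-1)$, and take $p=r=1/(4n+1)$.
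Then $D<1/2$, so
\[
q\ge\frac1{15e(4n+1)}\ge\frac1{204n}.
\]
The exclusion set is a matching whose law is invariant under relabeling either side of $K_{n,n}$.
Extend it uniformly at random to a perfect matching.
The result has an invariant law, so it is a uniform permutation.
Thus Theorem~\ref{thm:conflict} applies.
Use $m=2$ for part (1), noting that $34\cdot204<7000$, and use $c=204C$ for part (2).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardcore}]
Let $U_1,\dots,U_N$ be independent and uniform on $[0,1]$.
Set $\omega_i=2$ if $U_i\le p$, $\omega_i=1$ if $p<U_i\le r$, and $\omega_i=0$ otherwise.

For part (1), take $p=r=1/(\Delta+1)$, so that $D=1$ and $q\ge1/(148(\Delta+1))$.
Run the greedy algorithm in increasing order of the $U_i$.
A vertex of $R(\omega)$ precedes all its neighbors, so it is selected.

For part (2), take $r=\lambda/(1+\lambda)$ and $p=r(1-r)^\Delta$.
Then $D=\lambda\Delta$ and $p\ge re^{-D}$, so $q$ is at least the stated spread parameter.
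Generate the hard-core set in the order $1,\dots,N$, including $i$ when $U_i$ is at most its conditional probability given the earlier decisions.
In the hard-core model, a vertex is occupied with conditional probability at most $r$ given the states of any other vertices, and with probability exactly $r$ when all its neighbors are vacant.
So the conditional probability of $i$ is always at most $r$, and it is at least $r(1-r)^\Delta=p$ if no earlier neighbor was included.
If $i\in R(\omega)$, then $U_j>r$ for every neighbor $j$, so no neighbor is included, and $U_i\le p$ ensures that $i$ is included.

In both cases $R(\omega)\dom\mu$, and Theorem~\ref{thm:conflict}(2) applies with $c=1$.
\end{proof}

\begin{remark}
Two permutations cannot be replaced by one, however small the constant $C$ is.
Fix $t$ and let $n$ be large.
Take $b=\lfloor n/(8t)\rfloor$ disjoint groups of $t$ rows, and let a \emph{block} be the product of one group with the first $\lfloor n/2\rfloor$ columns.
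Choose one cell from each block in turn, uniformly among the cells in unused columns.
Each step has at least $tn/4$ choices, so this random matching is $4/(tn)$-spread, and it meets every block.
Exposing rows one at a time shows that a uniform permutation meets every block with probability at most $(1-4^{-t})^b$, which tends to $0$.
\end{remark}

\begin{remark}
The number of permutations in Corollary~\ref{cor:perm}(2) must grow linearly in $C$.
For $k$ dividing $n$, a uniform permutation preserving $k$ fixed blocks of size $n/k$ is $(ek/n)$-spread.
An unrestricted uniform permutation has on average only $n/k$ entries in these blocks, so at least $k$ are needed.

An exponential dependence on the load in Theorem~\ref{thm:conflict} is also necessary.
A vertex $i$ of degree $\Delta$ lies in $R(\omega)$ with probability $p(1-r)^\Delta$.
The random set that equals $\{i\}$ with probability $q$, and is empty otherwise, is $q$-spread.
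Two exclusion sets can cover it only if $q\le2p(1-r)^\Delta$, and $(1-r)^\Delta\le e^{-D/2}$ when $r\le1/2$.
\end{remark}

\end{document}
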